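\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{adhoc}[theorem]{ }
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\bC}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\sect}[1]{\bigskip\refstepcounter{section}%
\begin{center}{\bf\large \thesection. #1}\end{center}}
\newcommand{\subs}[1]{\bigskip{\bf #1}\par\smallskip}

\begin{document}

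\begin{center}
{\bf\Large First-order operators on full Fock space}

\vspace{6pt}

{\bf\Large and the complete bi-free $R$-transform}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Mastnak and Nica computed the bi-free cumulants of left and right canonical operators on the full Fock space. We extend their theorem to a class of ``first-order'' operators, with amalgamation over an arbitrary algebra. This class models every two-faced family, and in the scalar case it is maximal for the cumulant formula. A scalar family has a first-order model over some $\bC^d$ if and only if its left-right commutators have finite rank in its minimal representation; for non-degenerate families we find the least $d$. Finally, by factorizing first-order operators we obtain one functional equation which relates all the joint moments of an arbitrary two-faced family to all its bi-free cumulants. Voiculescu's formula for the partial $R$-transform, and its operator-valued version, are recovered by setting one group of variables equal to zero.
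\end{abstract}

\sect{Introduction}

This paper concerns the left-right canonical operators used by M. Mastnak and A. Nica \cite{MN2015} to discover the cumulants of Voiculescu's bi-free independence \cite{V2014}. We enlarge this class of operators until it does for bi-free probability the whole job that canonical operators do for free probability. Section 1.1 explains what that job is, and Sections 1.3--1.5 state the results.

\subs{1.1 From canonical operators to $R$-transforms.}

The one-sided canonical operators of \cite{V1986}, \cite{N1996} have free cumulants which can be read off their symbols, and they realize every distribution. A calculation of their moments therefore gives a general formula for the $R$-transform:
\[
\mbox{(I)}\quad
\left(\begin{array}{c}\mbox{explicit}\\ \mbox{cumulants}\end{array}\right)
+
\left(\begin{array}{c}\mbox{every distribution}\\ \mbox{is realized}\end{array}\right)
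\longrightarrow
\left(\begin{array}{c}\mbox{equation for the}\\ \mbox{$R$-transform}\end{array}\right).
\]

Here is the two-sided result of \cite{MN2015}. Let $L_i,R_i$ be the left and right creation operators for the standard basis $e_1,\ldots,e_d$ of $\bC^d$. For a word $u=i_1\cdots i_k$ write $\tilde u=i_k\cdots i_1$, $L_u=L_{i_1}\cdots L_{i_k}$ and $R_u=R_{i_1}\cdots R_{i_k}$. Put
\begin{equation}\label{eq:MNop}
C_{i;\ell}=L_i^*\Bigl(I+\sum_u\alpha_uL_{\tilde u}\Bigr),\qquad
C_{i;r}=R_i^*\Bigl(I+\sum_u\beta_uR_{\tilde u}\Bigr),
\end{equation}
with finite sums over non-empty words. For $\chi=(h_1,\ldots,h_n)\in\{\ell,r\}^n$, let $u$ and $v$ be the subwords of $i_1\cdots i_n$ in the left and in the right positions, respectively. The main theorem of \cite{MN2015} is that
\begin{equation}\label{eq:MN}
\kappa_\chi(C_{i_1;h_1},\ldots,C_{i_n;h_n})=
\begin{cases}\alpha_{\tilde vu}&\mbox{if }h_n=\ell,\\ \beta_{\tilde uv}&\mbox{if }h_n=r.\end{cases}
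\end{equation}
This gives the first ingredient of (I), but not the second: the joint distribution of the operators (\ref{eq:MNop}) is determined by its left and right marginals.

Charlesworth, Nelson and Skoufranis \cite[Section 6]{CNS2015a} then built a Fock space model for every scalar two-faced family. Their operators insert letters in the interior of a tensor, so they no longer work from its two ends. Sums of creation, annihilation and gauge operators, in the manner of \cite{GSS1992}, were used in \cite{GHM2016}, \cite{G2016} to model bi-free infinitely divisible distributions.

For the last box of (I), Voiculescu \cite{V2016} found an equation for the {\em partial} $R$-transform, which records the cumulants where all the left variables precede all the right ones. Skoufranis gave a combinatorial proof \cite{S2016a} and an operator-valued version \cite{S2016b}, and subordination was studied in \cite{BBGS2018}. As pointed out in \cite[Section 2.3]{BBGS2018}, these transforms determine only the two-band moments, and not the joint distribution. The full moment-cumulant relation has been recast in shuffle-algebraic terms \cite{DGG2022}, but to our knowledge no equation of Voiculescu's type has been available for it.

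\subs{1.2 First-order operators.}

Let $\cB$ be a unital complex algebra and let $V$ be a $\cB$-bimodule. The (algebraic) full Fock space is the tensor algebra
\[
\cT(V)=\bigoplus_{n\geq0}\cT^n,\qquad \cT^0=\cB,\quad \cT^n=V^{\otimes_{\cB}n}.
\]
We write its product by juxtaposition. Let $\ep$ be the projection onto $\cB$, and put $E(Z)=\ep(Z1)$ for an operator $Z$.

A {\em left symbol} is a right $\cB$-linear map $S:\cT(V)\to\cB\oplus V$, and a {\em right symbol} is a left $\cB$-linear map $T:\cT(V)\to\cB\oplus V$. The left and right {\em first-order operators} with these symbols agree with $S$ and $T$ on $\cB$, and act on longer tensors by
\begin{equation}\label{eq:def}
\begin{aligned}
\lambda(S)\,v_1\cdots v_n&=\sum_{k=0}^nS(v_1\cdots v_k)\,v_{k+1}\cdots v_n,\\
\rho(T)\,v_1\cdots v_n&=\sum_{k=0}^nv_1\cdots v_k\,T(v_{k+1}\cdots v_n).
\end{aligned}
\end{equation}
In the language of double-ended queues, any number of balls is removed at one end, and at most one ball is put back. The ball put back may depend on those removed.

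For a symbol $S$ we put $S^\circ=(1-\ep)S$. For a first-order operator $Z$ with symbol $S$, we let $Z^\circ$ be the operator on the same side with symbol $S^\circ$.

\subs{1.3 Cumulants of first-order operators: the main result.}

{\bf Theorem A.} {\em Let $\cB$ be any unital complex algebra.

$1^o$ Let $Z_1,\ldots,Z_n$ be first-order operators on $\cT(V)$, and let $\chi\in\{\ell,r\}^n$ record their sides. Their $\cB$-valued bi-free cumulant is
\begin{equation}\label{eq:A}
\kappa_\chi(Z_1,\ldots,Z_n)=E(Z_1Z_2^\circ\cdots Z_n^\circ).
\end{equation}

$2^o$ Every two-faced family over $\cB$ has the same joint distribution as a family of first-order operators, with left variables modelled on the left and right variables on the right.}

\medskip

{\bf Remark.} The adjoints of the operators (\ref{eq:MNop}) are first-order operators for which $Z^\circ$ is a creation operator, and for them (\ref{eq:A}) becomes (\ref{eq:MN}); see Example \ref{ex:MN}. For $\cB=\bC$, no further operator can be added to the class without losing (\ref{eq:A}); see Proposition \ref{prop:max}.

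Two other scalar cases of (\ref{eq:A}) are essentially known. Symbols supported in degrees $\leq1$ give the operators of \cite{GHM2016}, \cite{G2016}. Anshelevich and Mashburn \cite[Section 3]{AM2021} computed the free cumulants of a class of left operators whose symbols are supported in degrees $\leq2$.

\subs{1.4 Which distributions live over $\bC^d$?}

Let $\cB=\bC$, and let $\mu$ be a unital linear functional on $\bC\langle x_1,\ldots,x_p,y_1,\ldots,y_q\rangle$, where the $x_i$ are left variables and the $y_j$ are right variables. The {\em minimal representation} $\cX_\mu$ is the quotient of this algebra by the left ideal
\[
\{P\mid\mu(P'P)=0\mbox{ for all }P'\}.
\]
Let $\cG_\mu\subseteq\cX_\mu$ be spanned by the classes of $1$, of the $x_i$ and $y_j$, and of all the polynomials $[x_i,y_j]P$. We put
\[
d(\mu)=\dim\cG_\mu-1 .
\]
This is finite exactly when all the $[x_i,y_j]$ act on $\cX_\mu$ with finite rank. Call $\mu$ {\em non-degenerate} if each of the lists $1,x_1,\ldots,x_p$ and $1,y_1,\ldots,y_q$ is linearly independent in $\cX_\mu$.

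\medskip

{\bf Theorem B.} {\em The distribution $\mu$ is realized by first-order operators on some $\cT(\bC^d)$ if and only if $d(\mu)<\infty$. The least such $d$ satisfies
\[
d(\mu)\leq d\leq d(\mu)+\max(p,q),
\]
and it equals $d(\mu)$ when $\mu$ is non-degenerate.}

\medskip

{\bf Example.} Let $a=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $b=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$, with the $(1,1)$-entry as state. Then $\kappa_{(\ell,r,\ell)}(a,b,a)=1$ and $\kappa_{(r,\ell,\ell)}(b,a,a)=0$. Formula (\ref{eq:MN}) would make these two numbers equal, so the pair has no model of the form (\ref{eq:MNop}), for any $d$. By Theorem B it has a first-order model with $d=1$.

\subs{1.5 The complete $R$-transform.}

Let $a_1,\ldots,a_p$ be left variables and $b_1,\ldots,b_q$ be right variables in a noncommutative probability space $(\mathcal A,\varphi)$. Take indeterminates $z_i,w_j,t_{ij}$, subject only to the relations $z_iw_j=w_jz_i$, and put
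\[
Q=\Bigl(1-\sum_jw_jb_j\Bigr)\Bigl(1-\sum_iz_ia_i\Bigr)-\sum_{i,j}t_{ij}[a_i,b_j].
\]
Let $M(z,w,t)=\varphi(Q^{-1})$. Let $\cR(z,w,t)$ be obtained from $Q^{-1}-1$ by replacing every word in the $a_i,b_j$ by its bi-free cumulant. These series encode {\em all} the joint moments and {\em all} the bi-free cumulants of the family (Proposition \ref{prop:complete}).

\medskip

{\bf Theorem C.} {\em With $M_\ell=M(z,0,0)$ and $M_r=M(0,w,0)$, every two-faced family satisfies
\begin{equation}\label{eq:C}
\cR(M_\ell z,\,M_rw,\,M_\ell M_rt)=M_\ell+M_r-1-M_\ell M_r\,M(z,w,t)^{-1}.
\end{equation}
The same identity of formal series holds over any $\cB$, with the conventions of Definition \ref{def:series}.}

\medskip

{\bf Example.} Take one pair $(a,b)$, let the indeterminates commute, and put
\[
G_\tau(\zeta,\omega)=\varphi\Bigl(\bigl((\omega-b)(\zeta-a)-\tau[a,b]\bigr)^{-1}\Bigr).
\]
In terms of the usual $R$-transforms $\cR_a,\cR_b$, Equation (\ref{eq:C}) reads
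\[
\cR(z,w,\tau zw)=1+z\cR_a(z)+w\cR_b(w)-\frac{zw}{G_\tau\bigl(z^{-1}+\cR_a(z),\,w^{-1}+\cR_b(w)\bigr)}.
\]
At $\tau=0$ this is \cite[Theorem 2.4]{V2016}. Over $\cB$, the case of one pair with $t=0$ is \cite[Theorem 5.6]{S2016b}.

\subs{1.6 Organization of the paper.}

Section 2 collects the facts we quote. Section 3 develops the algebra of first-order operators and proves Theorem A.2. The cumulant formula is proved in Section 4, and Theorem B in Section 5. Section 6 proves Theorem C and derives from it a formula for the bi-free convolution of arbitrary two-faced families.

\sect{Background on bi-freeness with amalgamation}

\begin{definition}\label{def:family}
{\em [Two-faced families.]}

\noindent
A {\em pointed bimodule} is a direct sum of $\cB$-bimodules $\cX=\cB\oplus V$. We write $\ep:\cX\to\cB$ for the projection, $\iota:\cB\to\cX$ for the inclusion, and $L_c,R_c$ for the two actions of $c\in\cB$. For a linear operator $Z$ on $\cX$ we put $E(Z)=\ep(Z1)$.

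A {\em left variable} is an operator commuting with all the $R_c$, and a {\em right variable} is one commuting with all the $L_c$. A {\em two-faced family} consists of left and right variables. Its {\em joint distribution} is the collection of values of $E$ on words in these variables and in the $L_c,R_c$.
\end{definition}

There is no loss of generality here. By \cite[Theorem 3.2.4]{CNS2015b}, every abstract $\cB$-$\cB$-noncommutative probability space has a representation on a pointed bimodule which preserves the expectation, the elements $L_c,R_c$, and the sides of variables.

\begin{remark}\label{rem:facts}
{\em [Bi-freeness and cumulants.]}

$1^o$ The free product of pointed bimodules $\cB\oplus V_\nu$ is the sum of $\cB$ and of the tensor products $V_{\nu_1}\otimes_\cB\cdots\otimes_\cB V_{\nu_k}$ with distinct neighbouring indices. A left variable on $\cB\oplus V_\nu$ acts on the first factor if $\nu_1=\nu$, and otherwise on a factor $1$ placed in front. Right variables act likewise at the other end. The resulting families, for distinct $\nu$, are by definition bi-free over $\cB$.

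$2^o$ We use the following from \cite[Section 6 and Theorem 8.1.1]{CNS2015b}. If $\chi$ records the sides of $Z_1,\ldots,Z_n$, then
\[
E(Z_1\cdots Z_n)=\sum_{\pi\in\mathcal P^{(\chi)}(n)}\kappa_\pi(Z_1,\ldots,Z_n),
\]
where $\mathcal P^{(\chi)}(n)$ is the lattice of bi-non-crossing partitions of \cite{MN2015}. The $\kappa_\pi$ are multilinear and depend only on the joint distribution. The one-block term is the cumulant $\kappa_\chi$. A general $\kappa_\pi$ is a nested expression with one cumulant for each block, the value $c$ of an inner cumulant being attached to an entry as $L_c$ or $R_c$. Finally, a cumulant vanishes if its entries come from bi-free families (with the $L_c$ and $R_c$ adjoined), and not all from the same one.
\end{remark}

The next observation is a standard way of detecting cumulants; compare \cite{HS2011} and \cite[Section 3.1]{GHM2016}.

\begin{lemma}\label{lem:N}
Let $(Z_1^{[N]},\ldots,Z_n^{[N]})$ be the sum of $N$ bi-free copies of $(Z_1,\ldots,Z_n)$. Then $E(Z_1^{[N]}\cdots Z_n^{[N]})$ is a polynomial in $N$, in which the coefficient of $N$ is $\kappa_\chi(Z_1,\ldots,Z_n)$.
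\end{lemma}

\begin{proof}
Expand $\kappa_\pi(Z_1^{[N]},\ldots,Z_n^{[N]})$ by multilinearity. A term vanishes unless each block uses a single copy, and in that case it equals $\kappa_\pi(Z_1,\ldots,Z_n)$. So the moment is $\sum_\pi N^{|\pi|}\kappa_\pi(Z_1,\ldots,Z_n)$.
\end{proof}

\sect{The algebra of first-order operators}

The sums (\ref{eq:def}) are well defined on tensor products over $\cB$, by the one-sided linearity of the symbols. The operator $\lambda(S)$ is a left variable on the pointed bimodule $\cT(V)$, and $\rho(T)$ is a right variable. Every statement below about left operators has a mirror image on the right, with the same proof. We write $\cT^{\leq n}=\cT^0\oplus\cdots\oplus\cT^n$.

\begin{remark}\label{rem:rules}
For $Z=\lambda(S)$ and $c\in\cB$, Equation (\ref{eq:def}) gives
\[
\ep Z=\ep S,\qquad \ep Z^\circ=0,\qquad Z-Z^\circ=\lambda(\ep Z),\qquad \lambda(L_c\ep)=L_c .
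\]
It also gives $L_cZ=\lambda(L_cS)$ and $ZL_c=\lambda(SL_c)$. Hence $(L_cZ)^\circ=L_cZ^\circ$ and $(ZL_c)^\circ=Z^\circ L_c$.
\end{remark}

\begin{lemma}\label{lem:alg}
$1^o$ If $A=\lambda(S)$ and $B=\rho(T)$, then
\begin{equation}\label{eq:comm}
[A,B]=SB^\circ-TA^\circ .
\end{equation}
In particular $[A,B]$ has range in $\cT^{\leq1}$, and
\begin{equation}\label{eq:comm2}
(1-\ep)[A,B]=[A^\circ,B^\circ],\qquad \ep[A,B]=\ep(AB^\circ-BA^\circ).
\end{equation}

$2^o$ If $g$ is a $\cB$-valued left symbol with $g(1)=0$, then $\lambda(g)A^\circ=\lambda(gA^\circ)$.
\end{lemma}

\begin{proof}
$1^o$ For $\eta\in\cT(V)$ and $x\in\cT^{\leq1}$ we have
\[
A(\eta x)=(A\eta)x+S\bigl(\eta\,(x-\ep x)\bigr).
\]
Indeed, this is right linearity for $x\in\cB$, and it is (\ref{eq:def}) for $x\in V$. Applying it to each term of $B\xi$, where $\xi=v_1\cdots v_n$, we get
\[
AB\xi=\sum_{0\leq k\leq l\leq n}S(v_1\cdots v_k)\,v_{k+1}\cdots v_l\,T(v_{l+1}\cdots v_n)+SB^\circ\xi .
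\]
(For $\xi=c\in\cB$ the sum is the single term $S(1)cT(1)$.) By symmetry, $BA\xi$ is the same sum plus $TA^\circ\xi$. This proves (\ref{eq:comm}). For (\ref{eq:comm2}), apply $1-\ep$ and $\ep$, and use (\ref{eq:comm}) also for the pair $A^\circ,B^\circ$.

$2^o$ Each $S^\circ(v_1\cdots v_k)$ is a single letter, and $g(1)=0$. So both operators send $v_1\cdots v_n$ to
\[
\sum_{0\leq k\leq l\leq n}g\bigl(S^\circ(v_1\cdots v_k)\,v_{k+1}\cdots v_l\bigr)\,v_{l+1}\cdots v_n .\qedhere
\]
\end{proof}

The following proposition contains Theorem A.2.

\begin{proposition}\label{prop:univ}
Every two-faced family on $\cX=\cB\oplus V$ has the same joint distribution as a family of first-order operators on $\cT(V)$ whose symbols vanish in degrees $\geq3$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the projection of $\cT(V)$ onto $\cT^{\leq1}=\cX$. For a left variable $a$, define a left symbol by
\[
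S_a(c)=a(c),\qquad S_a(v)=a(v)-E(a)v,\qquad S_a(v_1v_2)=-\ep(a(v_1))\,v_2,
\]
and by $S_a=0$ in higher degrees. For $n\geq1$ only the last two terms of (\ref{eq:def}) can survive $\Pi$, so
\[
\Pi\lambda(S_a)\,v_1\cdots v_n=\bigl(\ep S_a(v_1\cdots v_{n-1})\bigr)v_n+S_a(v_1\cdots v_n).
\]
This is $a(v_1)$ for $n=1$. The two terms cancel for $n=2$, and both vanish for $n\geq3$. Since also $\lambda(S_a)c=a(c)$, we have $\Pi\lambda(S_a)=a\Pi$. For a right variable $b$, the mirror construction gives $\Pi\rho(T_b)=b\Pi$. Finally $\Pi$ commutes with the $L_c,R_c$, and satisfies $\Pi1=1$ and $\ep\Pi=\ep$. So all joint moments agree.
\end{proof}

If $\cX$ is a Hilbert space with a vector state and the variables are bounded, these models are bounded on the Hilbert Fock space. Indeed, each is a finite sum of bounded maps tensored with an identity.

\sect{Bi-free cumulants of first-order operators}

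We now prove Theorem A.1. The point is that a sum of bi-free copies of first-order operators can be folded back onto the original Fock space.

\begin{notation}\label{not:copies}
Fix $N\geq1$. Consider the $\nu$-th inclusion $V\to V^{\oplus N}$, the $\nu$-th projection $V^{\oplus N}\to V$, and the diagonal map $V\to V^{\oplus N}$. They extend to homomorphisms of tensor algebras which fix $\cB$; we denote these by $J_\nu$, $P_\nu$ and $\Delta$.

Grouping the letters of a tensor into maximal runs from the same summand identifies $\cT(V^{\oplus N})$ with the free product of $N$ copies of $\cT(V)$. The $\nu$-th copy of $\lambda(S)$ acts on the initial run of letters from the $\nu$-th summand, which may be empty. Since $P_\nu$ kills every longer prefix, this copy is $\lambda(J_\nu SP_\nu)$. The same holds on the right. So in Lemma \ref{lem:N} we may take
\[
\lambda(S)^{[N]}=\sum_{\nu=1}^N\lambda(J_\nu SP_\nu),\qquad
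\rho(T)^{[N]}=\sum_{\nu=1}^N\rho(J_\nu TP_\nu).
\]
\end{notation}

\begin{lemma}\label{lem:fold}
Every first-order operator $Z$ satisfies
\[
Z^{[N]}\Delta=\Delta\bigl(Z^\circ+N(Z-Z^\circ)\bigr).
\]
\end{lemma}

\begin{proof}
Say $Z=\lambda(S)$. Since $P_\nu\Delta$ is the identity,
\[
Z^{[N]}\Delta(v_1\cdots v_n)=\sum_{k=0}^n\Bigl(\sum_\nu J_\nu S(v_1\cdots v_k)\Bigr)\Delta(v_{k+1}\cdots v_n).
\]
The map $\sum_\nu J_\nu$ equals $\Delta$ on $V$ and $N\Delta$ on $\cB$. As $S$ takes values in $\cB\oplus V$, the right-hand side is $\Delta\,\lambda(S^\circ+N\ep S)\,v_1\cdots v_n$.
\end{proof}

\begin{adhoc}
{\bf Proof of Theorem A.1.}
Use Lemma \ref{lem:fold} together with $\Delta1=1$, $\ep\Delta=\ep$ and $\ep Z_1^\circ=0$. This gives
\[
E(Z_1^{[N]}\cdots Z_n^{[N]})=N\,E\Bigl(Z_1\prod_{k=2}^n\bigl(Z_k^\circ+N(Z_k-Z_k^\circ)\bigr)\Bigr).
\]
The coefficient of $N$ is $E(Z_1Z_2^\circ\cdots Z_n^\circ)$, and Lemma \ref{lem:N} identifies it with the cumulant.\hfill$\blacksquare$
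\end{adhoc}

\begin{example}\label{ex:MN}
{\em [The operators of Mastnak and Nica.]}

\noindent
Write $e_u=e_{i_1}\cdots e_{i_k}$ for $u=i_1\cdots i_k$. The adjoints of the operators (\ref{eq:MNop}) are first-order, with
\[
(C_{i;\ell}^*)^\circ=L_i,\quad \ep C_{i;\ell}^*e_u=\overline{\alpha_{\tilde ui}},\qquad
(C_{i;r}^*)^\circ=R_i,\quad \ep C_{i;r}^*e_u=\overline{\beta_{ui}} .
\]
Taking adjoints and reversing the order of the entries conjugates a cumulant \cite[Remark 5.4]{MN2015}. So by (\ref{eq:A}) the left-hand side of (\ref{eq:MN}) is the conjugate of
\[
\ep\,C_{i_n;h_n}^*(C_{i_{n-1};h_{n-1}}^*)^\circ\cdots(C_{i_1;h_1}^*)^\circ\,1=\ep\,C^*_{i_n;h_n}\,e_{\tilde u_0v_0},
\]
where $u_0,v_0$ are the left and right subwords of $i_1\cdots i_{n-1}$. This yields $\alpha_{\tilde v_0u_0i_n}$ if $h_n=\ell$, and $\beta_{\tilde u_0v_0i_n}$ if $h_n=r$, as stated in (\ref{eq:MN}).
\end{example}

\begin{example}
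{\em [Prescribed scalar cumulants.]}

\noindent
Let $\gamma$ be any function on the non-empty words in an alphabet of left and right letters, and let $V$ have a basis $(f_u)$ indexed by these words. To a letter $k$ attach the operator $Z_k$, on the side of $k$, with symbol
\[
1\mapsto\gamma(k)+f_k,\qquad f_u\mapsto\gamma(ku)+f_{ku},
\]
and zero in higher degrees. For $n\geq2$, the vector $Z_{k_2}^\circ\cdots Z_{k_n}^\circ1$ is $f_{k_2\cdots k_n}$ plus terms of degree $\geq2$. Hence $\kappa_\chi(Z_{k_1},\ldots,Z_{k_n})=\gamma(k_1\cdots k_n)$. This is the algebraic form of the constructions in \cite{GSS1992}, \cite{GHM2016}, \cite{G2016}.
\end{example}

For $\cB=\bC$, Equation (\ref{eq:def}) makes sense for every linear map $S:\cT(V)\to\cT(V)$. By induction on the degree, every linear operator on $\cT(V)$ is $\lambda(S)$ for a unique such $S$. For $v\in V$ and a linear functional $\psi$ on $V$, let $L_v$ and $L^*_\psi$ be the left creation and annihilation operators. Both are first-order, and $(L_\psi^*)^\circ=0$.

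\begin{proposition}\label{prop:max}
Let $\cB=\bC$, and let $Z$ be an operator on $\cT(V)$ which is not a left first-order operator. Then (\ref{eq:A}) fails for some tuple of left variables made of $Z$ and of creation and annihilation operators, whatever meaning is given to $Z^\circ$.
\end{proposition}

\begin{proof}
Write $Z=\lambda(S)$. By hypothesis there are $k\geq2$, functionals $\psi_1,\ldots,\psi_k$ and vectors $v_1,\ldots,v_n$ such that $\psi(S(v_1\cdots v_n))\neq0$. Here $\psi=\psi_1\otimes\cdots\otimes\psi_k$ is extended by zero outside $\cT^k$. Consider the tuple
\[
(L^*_{\psi_k},\ldots,L^*_{\psi_1},Z,L_{v_1},\ldots,L_{v_n}).
\]
The description of copies in Notation \ref{not:copies} holds for every $S$. Let $\Sigma$ be the homomorphism induced by the sum map $V^{\oplus N}\to V$. The moment in Lemma \ref{lem:N} is
\[
\sum_{l=0}^n\sum_\nu\psi\,\Sigma\bigl(J_\nu S(v_1\cdots v_l)\,\Delta(v_{l+1}\cdots v_n)\bigr)
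=\sum_{l=0}^nN^{1+n-l}\,\psi\bigl(S(v_1\cdots v_l)v_{l+1}\cdots v_n\bigr).
\]
So the cumulant is $\psi(S(v_1\cdots v_n))\neq0$. The right-hand side of (\ref{eq:A}) is zero, because the second entry of the tuple is an annihilation operator.
\end{proof}

\sect{Models over a finite-dimensional space}

In this section $\cB=\bC$, and we prove Theorem B. The model is built one degree at a time. The lemma below shows that commutators are the only obstruction to doing so.

\begin{lemma}\label{lem:build}
Let $a_1,\ldots,a_p,b_1,\ldots,b_q$ act on a vector space $\cX$, let $\xi\in\cX$, and let $\phi$ be a functional with $\phi(\xi)=1$. Let $\cG\subseteq\cX$ be a subspace containing $\xi$ and the ranges of all the $[a_i,b_j]$. Suppose we are given a linear surjection $\pi:V\to\cG\cap\ker\phi$ and two lists $e_1,\ldots,e_p$ and $f_1,\ldots,f_q$ in $V$, each linearly independent, such that
\[
\pi e_i=a_i\xi-\phi(a_i\xi)\xi,\qquad \pi f_j=b_j\xi-\phi(b_j\xi)\xi .
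\]
Then there are first-order operators $A_i=\lambda(S_i)$, $B_j=\rho(T_j)$ and a linear extension $\pi:\cT(V)\to\cX$ with
\[
\pi1=\xi,\qquad\phi\pi=\ep,\qquad\pi A_i=a_i\pi,\qquad\pi B_j=b_j\pi .
\]
\end{lemma}

\begin{proof}
Put $\pi1=\xi$, $S_i(1)=\phi(a_i\xi)+e_i$ and $T_j(1)=\phi(b_j\xi)+f_j$. Note that $\pi(\cT^{\leq1})=\cG$.

Suppose, for some $n\geq1$, that $\pi$ is defined on $\cT^{\leq n}$ with $\phi\pi=\ep$, that the symbols are defined on $\cT^{\leq n-1}$, and that the two intertwining relations hold on $\cT^{\leq n-1}$. This is so for $n=1$. Extend the symbols provisionally by zero, and let $A_i,B_j$ be the resulting operators. For $\eta\in\cT^n$ the vectors $A_i\eta-e_i\eta$ and $B_j\eta-\eta f_j$ lie in $\cT^{\leq n}$, so we may define
\[
\theta_i(\eta)=a_i\pi\eta-\pi(A_i\eta-e_i\eta),\qquad
\theta_j'(\eta)=b_j\pi\eta-\pi(B_j\eta-\eta f_j).
\]
To complete the step we must choose $\pi$ on $\cT^{n+1}$, with values in $\ker\phi$, and new values of the symbols on $\cT^n$, so that
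\begin{equation}\label{eq:step}
\pi(e_i\eta)+\pi S_i(\eta)=\theta_i(\eta),\qquad
\pi(\eta f_j)+\pi T_j(\eta)=\theta'_j(\eta).
\end{equation}

Let $\zeta\in\cT^{n-1}$. Then $b_j\pi\zeta=\pi(\zeta f_j)+\pi(B_j\zeta-\zeta f_j)$, with $B_j\zeta-\zeta f_j\in\cT^{\leq n-1}$. Applying $a_i$ and using the induction hypothesis gives
\[
a_ib_j\pi\zeta=\theta_i(\zeta f_j)+\pi(A_iB_j\zeta-e_i\zeta f_j).
\]
Symmetrically, $b_ja_i\pi\zeta=\theta_j'(e_i\zeta)+\pi(B_jA_i\zeta-e_i\zeta f_j)$. Hence
\begin{equation}\label{eq:compat}
\theta_i(\zeta f_j)-\theta'_j(e_i\zeta)=[a_i,b_j]\pi\zeta-\pi[A_i,B_j]\zeta\in\cG,
\end{equation}
where we used that $[A_i,B_j]\zeta\in\cT^{\leq1}$ by Lemma \ref{lem:alg}.1.

By linear independence, the rules $e_i\eta\mapsto\theta_i(\eta)+\cG$ and $\eta f_j\mapsto\theta'_j(\eta)+\cG$ define linear maps into $\cX/\cG$ on $\sum_ie_i\cT^n$ and on $\sum_j\cT^nf_j$. These two subspaces intersect in $\sum_{i,j}e_i\cT^{n-1}f_j$, where the maps agree by (\ref{eq:compat}). So the maps have a common linear extension to $\cT^{n+1}$. Since $\xi\in\cG$, the space $\ker\phi$ maps onto $\cX/\cG$, and we can lift the extension to a linear map $\pi:\cT^{n+1}\to\ker\phi$.

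Now $\theta_i(\eta)-\pi(e_i\eta)$ and $\theta_j'(\eta)-\pi(\eta f_j)$ lie in $\cG$. Applying to them a linear right inverse of $\pi:\cT^{\leq1}\to\cG$ defines values $S_i(\eta)$ and $T_j(\eta)$ which satisfy (\ref{eq:step}).
\end{proof}

\begin{adhoc}
{\bf Proof of Theorem B.}
Suppose first-order operators $A_i,B_j$ on $\cT(\bC^d)$ realize $\mu$. If $P(A,B)1=0$, then $P$ is zero in $\cX_\mu$. So $\cX_\mu$ is a quotient of the cyclic subspace generated by $1$. The vectors $1$, $A_i1$, $B_j1$ and $[A_i,B_j]P(A,B)1$ lie in $\cT^{\leq1}$, and their images span $\cG_\mu$. Thus $d(\mu)\leq d$.

Conversely, let $d(\mu)<\infty$. In Lemma \ref{lem:build} take $\cX=\cX_\mu$, $\cG=\cG_\mu$, $\xi=1$ and $\phi=\mu$, with $a_i,b_j$ acting as left multiplication by $x_i,y_j$. Put $V_0=\cG\cap\ker\phi$, which has dimension $d(\mu)$.

If $\mu$ is non-degenerate, take $V=V_0$, $\pi=\mathrm{id}$, $e_i=x_i-\mu(x_i)$ and $f_j=y_j-\mu(y_j)$. In general take $V=V_0\oplus\bC^{\max(p,q)}$, let $\pi$ be the first projection, and add to $e_i$ and $f_j$ the $i$-th and $j$-th basis vectors of the second summand. In both cases the lemma gives
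\[
E(P(A,B))=\phi\pi(P(A,B)1)=\phi(P(a,b)\xi)=\mu(P)
\]
for every polynomial $P$.\hfill$\blacksquare$
\end{adhoc}

\begin{remark}
For self-adjoint variables in a $C^*$-probability space, $\cX_\mu$ is dense in the GNS space of the algebra they generate. So $d(\mu)<\infty$ means that the commutators have finite rank there. This includes the systems with rank $\leq1$ commutation of \cite{V2016}. The models of Theorem B act on the algebraic Fock space, and we do not claim that they are bounded.
\end{remark}

\sect{Joint moments and the complete $R$-transform}

In this section we prove Theorem C over an arbitrary $\cB$. Fix left variables $a_1,\ldots,a_p$ and right variables $b_1,\ldots,b_q$ on a pointed bimodule.

\begin{definition}\label{def:series}
{\em [The series $M$ and $\cR$.]}

$1^o$ Let $\cD$ be a unital algebra with two unital subalgebras $\cD_\ell,\cD_r$ which commute with each other, and let $s$ be a central indeterminate. We work with power series in $s$ whose coefficients are sums of terms $\delta\otimes Z$, with $\delta\in\cD$ and $Z$ a linear map. They are composed by the rule $(\delta\otimes Z)(\delta'\otimes Z')=\delta\delta'\otimes ZZ'$.

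Put $\Lambda=(\cD\otimes\cB\otimes\cB^{\rm op})[[s]]$, where $c\otimes c'$ acts on any bimodule as $L_cR_{c'}$. This action commutes with $\ep$ and $\iota$. The subalgebras
\[
\Lambda_\ell=(\cD_\ell\otimes\cB\otimes1)[[s]],\qquad\Lambda_r=(\cD_r\otimes1\otimes\cB^{\rm op})[[s]]
\]
commute with each other. A {\em parameter} $(z,w,t)$ consists of elements $z_i\in s\Lambda_\ell$, $w_j\in s\Lambda_r$ and $t_{ij}\in s\Lambda$.

$2^o$ Given a parameter, put
\[
X=\sum_iz_ia_i,\quad Y=\sum_jw_jb_j,\quad C=\sum_{i,j}t_{ij}[a_i,b_j],\quad Q=(1-Y)(1-X)-C,
\]
and define
\[
M(z,w,t)=\ep Q^{-1}\iota\in(\cD\otimes\mathrm{End}(\cB))[[s]].
\]
A right $\cB$-linear map on $\cB$ is a left multiplication, so we may regard $M_\ell=M(z,0,0)$ as an element of $1+s\Lambda_\ell$. Likewise $M_r=M(0,w,0)\in1+s\Lambda_r$.

$3^o$ Using $L_cR_{c'}[a_i,b_j]=[L_ca_i,R_{c'}b_j]$, expand
\[
Q^{-1}-1=\sum_{k\geq1}(X+Y-YX+C)^k
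\]
into words $Z_1\cdots Z_n$ whose letters have the form $L_ca_i$ or $R_cb_j$. The series $\cR(z,w,t)$ is obtained by replacing each word by the map
\[
\cB\ni c\mapsto\kappa_\chi(Z_1,\ldots,Z_{n-1},Z_nL_c),
\]
with $R_c$ in place of $L_c$ if $Z_n$ is a right variable.
\end{definition}

The setting of Section 1.5 is the case $\cB=\bC$ of the {\em generic parameter}
\[
\cD=\bigl(\bC\langle\zeta_i\rangle\otimes\bC\langle\omega_j\rangle\bigr)*\bC\langle\tau_{ij}\rangle,\qquad
z_i=s\zeta_i,\quad w_j=s\omega_j,\quad t_{ij}=s^2\tau_{ij},
\]
where $*$ is the unital free product. We first check that Equation (\ref{eq:C}) loses no information.

\begin{proposition}\label{prop:complete}
$1^o$ At the generic parameter, $M$ determines $E(Z_1\cdots Z_n)$ and $\cR$ determines $\kappa_\chi(Z_1,\ldots,Z_n)$, for all $Z_1,\ldots,Z_n$ taken from the $a_i$ and $b_j$.

$2^o$ The map $(z,w,t)\mapsto(M_\ell z,M_rw,M_\ell M_rt)$ is a bijection of the set of parameters.
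\end{proposition}

\begin{proof}
$1^o$ We have $Q^{-1}=\sum_{k\geq0}H(CH)^k$, with $H=(1-X)^{-1}(1-Y)^{-1}$. The monomials $\zeta_{u_0}\omega_{v_0}\tau_{i_1j_1}\cdots\tau_{i_kj_k}\zeta_{u_k}\omega_{v_k}$, where the $u$'s and $v$'s are possibly empty words, form a basis of $\cD$. The coefficient of such a monomial in $Q^{-1}$ is, up to a power of $s$, the value at $(a,b)$ of
\begin{equation}\label{eq:basis}
x_{u_0}y_{v_0}\,[x_{i_1},y_{j_1}]\,x_{u_1}y_{v_1}\cdots[x_{i_k},y_{j_k}]\,x_{u_k}y_{v_k}.
\end{equation}
It suffices to show that these polynomials span the free algebra. In any word, mark all the adjacent pairs $y_jx_i$. They do not overlap, and the stretches between them have the form $x_uy_v$. Replacing each marked pair by $[x_i,y_j]$ gives a polynomial (\ref{eq:basis}). Up to sign, it equals the original word plus a combination of words having fewer pairs in which a $y$ precedes an $x$. Induction on the number of such pairs finishes the argument.

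$2^o$ Given $z'$, the equation $z=M(z,0,0)^{-1}z'$ determines the coefficients of $z$ recursively, since $z'$ is divisible by $s$. The same holds for $w$, and then $t=(M_\ell M_r)^{-1}t'$.
\end{proof}

Both series depend only on the joint distribution. By Proposition \ref{prop:univ}, we may therefore assume in the proof of Theorem C that the $a_i,b_j$ are first-order operators. Put
\[
X^\circ=\sum_iz_ia_i^\circ,\qquad Y^\circ=\sum_jw_jb_j^\circ,\qquad C^\circ=\sum_{i,j}t_{ij}[a_i^\circ,b_j^\circ].
\]
Note that $X,X^\circ$ commute with $\Lambda_r$, while $Y,Y^\circ$ commute with $\Lambda_\ell$. By Lemma \ref{lem:alg}.1, the series $C^\circ$ takes values in $V$, and $C=C^\circ+\ep C$.

\begin{lemma}\label{lem:R}
We have
\[
\cR(z,w,t)=\ep\,(X+Y-YX^\circ+C)\bigl((1-Y^\circ)(1-X^\circ)-C^\circ\bigr)^{-1}\iota .
\]
\end{lemma}

\begin{proof}
By Theorem A.1 and Remark \ref{rem:rules}, the word $Z_1\cdots Z_n$ is replaced by $\ep Z_1Z_2^\circ\cdots Z_n^\circ\iota$. In $(X+Y-YX+C)^k$, each factor after the first thus becomes $X^\circ+Y^\circ-Y^\circ X^\circ+C^\circ$. The first factor becomes $\ep(X+Y-YX^\circ+C)$, by the second identity in (\ref{eq:comm2}). Now sum over $k\geq1$.
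\end{proof}

The next lemma is a factorization of Wiener--Hopf type. It plays the part of the Toeplitz operator arguments for the one-variable $R$-transform in \cite{V1986} and \cite{H1997}.

\begin{lemma}\label{lem:factor}
Put $U=M_\ell^{-1}-X^\circ$ and $W=M_r^{-1}-Y^\circ$, and define $g,h$ by
\begin{equation}\label{eq:gh}
gU=(M_\ell^{-1}-1)\ep+\ep X,\qquad hW=(M_r^{-1}-1)\ep+\ep Y .
\end{equation}
Then $g$ and $h$ are series of $\cB$-valued left and right symbols, with coefficients in $\cD_\ell$ and $\cD_r$ respectively. They satisfy $g\iota=h\iota=0$ and
\[
1-X=(1-\lambda(g))\,U,\qquad 1-Y=(1-\rho(h))\,W .
\]
\end{lemma}

\begin{proof}
We treat the left side. Since $X$ is divisible by $s$, the equation
\[
m=1+\ep X(m^{-1}-X^\circ)^{-1}\iota
\]
can be solved recursively for $m\in1+s\Lambda_\ell$. For the moment, define $U$ and $g$ with $m$ in place of $M_\ell$. Then $g$ is $\cB$-valued, right $\cB$-linear and divisible by $s$, with coefficients in $\cD_\ell$. From $\ep X^\circ=0$ we get $\ep U^{-1}=m\ep$, and hence
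\[
g\iota=1-m+\ep XU^{-1}\iota=0 .
\]
Lemma \ref{lem:alg}.2 and Remark \ref{rem:rules} now give
\[
\lambda(g)U=\lambda(gU)=(m^{-1}-1)+(X-X^\circ),
\]
so $(1-\lambda(g))U=1-X$. Since $\lambda(g)\iota=0$, it follows that
\[
M_\ell=\ep U^{-1}(1-\lambda(g))^{-1}\iota=\ep U^{-1}\iota=m .\qedhere
\]
\end{proof}

\begin{adhoc}
{\bf Proof of Theorem C.}
Put
\[
\Xi=(WU-C^\circ)^{-1}\iota,\qquad
\Theta=\ep\,(M_r^{-1}X+M_\ell^{-1}Y-YX^\circ+C)\,\Xi .
\]
Since $\ep(WU-C^\circ)=(M_\ell M_r)^{-1}\ep$, we have $\ep\Xi=M_\ell M_r$. We will express both sides of (\ref{eq:C}) through $\Theta$.

\smallskip

{\em The cumulant side.} The change of parameter in (\ref{eq:C}) multiplies $X,Y,C$ on the left by $M_\ell$, $M_r$, $M_\ell M_r$ respectively, and does the same to $X^\circ,Y^\circ,C^\circ$. We have
\[
(1-M_rY^\circ)(1-M_\ell X^\circ)-M_\ell M_rC^\circ=M_\ell M_r\,(WU-C^\circ).
\]
So Lemma \ref{lem:R} gives
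\begin{equation}\label{eq:side1}
\cR(M_\ell z,M_rw,M_\ell M_rt)=M_\ell M_r\,\Theta\,(M_\ell M_r)^{-1}.
\end{equation}

{\em The moment side.} We show that $Q\Xi$ takes values in $\cB$. Write $\Phi=1-\lambda(g)$ and $\Psi=1-\rho(h)$. Because $g$ and $h$ are $\cB$-valued and vanish on $\cB$, the operators $\Phi,\Psi$ fix $\cB$, and
\[
\Psi\Phi=1-g-h\quad\mbox{on }\cT^{\leq1}.
\]
Because $\cD_\ell$ commutes with $\cD_r$, Equation (\ref{eq:comm}) gives $[\lambda(g),Y^\circ]=gY^\circ$. Also $g$ and $\lambda(g)$ commute with $M_r$. Therefore
\[
W\Phi=\Phi W-gY^\circ .
\]
Finally, $WU\Xi=\iota+C^\circ\Xi$ takes values in $\cT^{\leq1}$. These three facts and Lemma \ref{lem:factor} yield
\begin{align*}
Q\Xi&=\Psi W\Phi U\Xi-C\Xi\\
&=(1-g-h)WU\Xi-gY^\circ U\Xi-C^\circ\Xi-\ep C\Xi\\
&=\iota-M_r^{-1}gU\Xi-hWU\Xi-\ep C\Xi,
\end{align*}
where the last step uses $W+Y^\circ=M_r^{-1}$. From (\ref{eq:gh}) and $\ep\Xi=M_\ell M_r$ we obtain
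\begin{align*}
M_r^{-1}gU\Xi&=1-M_\ell+M_r^{-1}\ep X\Xi,\\
hWU\Xi&=1-M_r+M_\ell^{-1}\ep Y\Xi-\ep YX^\circ\Xi .
\end{align*}
Hence $Q\Xi=\iota\,(M_\ell+M_r-1-\Theta)$. Applying $\ep Q^{-1}$ gives
\[
M_\ell M_r=M(z,w,t)\,(M_\ell+M_r-1-\Theta),
\]
that is, $\Theta=M_\ell+M_r-1-M(z,w,t)^{-1}M_\ell M_r$. Substitute this in (\ref{eq:side1}). Since $M_\ell$ and $M_r$ commute, the result is (\ref{eq:C}).\hfill$\blacksquare$
\end{adhoc}

We conclude with the formula for bi-free additive convolution. Its case $t=0$, for one pair, is in \cite[Lemma 2.14]{V2016} and \cite[Section 2]{BBGS2018}.

\begin{corollary}
Let $M',M''$ be the moment series of two families which are bi-free over $\cB$, and let $M$ be that of their sum. For every parameter $(z,w,t)$ there are unique parameters $(z',w',t')$ and $(z'',w'',t'')$ such that
\[
(M_\ell z,M_rw,M_\ell M_rt)=(M'_\ell z',M'_rw',M'_\ell M'_rt')=(M''_\ell z'',M''_rw'',M''_\ell M''_rt''),
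\]
each series being evaluated at its own parameter. At these parameters,
\[
1+M_\ell M_r\,M^{-1}=M'_\ell M'_r\,(M')^{-1}+M''_\ell M''_r\,(M'')^{-1}.
\]
\end{corollary}

\begin{proof}
The parameters exist and are unique by Proposition \ref{prop:complete}.2. Mixed cumulants vanish, so $\cR=\cR'+\cR''$. With $w=t=0$, Equation (\ref{eq:C}) reads $\cR(M_\ell z,0,0)=M_\ell-1$. Thus $M_\ell=M'_\ell+M''_\ell-1$, and similarly $M_r=M'_r+M''_r-1$. Now write (\ref{eq:C}) for each of the three families in $\cR=\cR'+\cR''$, and cancel by means of these two identities.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM2021} M. Anshelevich, J. Mashburn.
Some Fock spaces with depth two action. arXiv:2103.13936.

\bibitem{BBGS2018} S.T. Belinschi, H. Bercovici, Y. Gu, P. Skoufranis.
Analytic subordination for bi-free convolution,
{\em Journal of Functional Analysis} 275 (2018). arXiv:1702.01673.

\bibitem{CNS2015a} I. Charlesworth, B. Nelson, P. Skoufranis.
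On two-faced families of non-commutative random variables,
{\em Canadian Journal of Mathematics} 67 (2015). arXiv:1403.4907.

\bibitem{CNS2015b} I. Charlesworth, B. Nelson, P. Skoufranis.
Combinatorics of bi-freeness with amalgamation,
{\em Communications in Mathematical Physics} 338 (2015). arXiv:1408.3251.

\bibitem{DGG2022} J. Diehl, M. Gerhold, N. Gilliers.
Shuffle algebras and non-commutative probability for pairs of faces. arXiv:2201.11747.

\bibitem{G2016} M. Gao.
Two-faced families of non-commutative random variables having bi-free infinitely divisible distributions. arXiv:1507.08270.

\bibitem{GSS1992} P. Glockner, M. Sch\"urmann, R. Speicher.
Realization of free white noises,
{\em Archiv der Mathematik} 58 (1992), 407--416.

\bibitem{GHM2016} Y. Gu, H.-W. Huang, J.A. Mingo.
An analogue of the L\'evy-Hin\v cin formula for bi-free infinitely divisible distributions,
{\em Indiana University Mathematics Journal} 65 (2016). arXiv:1501.05369.

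\bibitem{H1997} U. Haagerup.
On Voiculescu's $R$- and $S$-transforms for free non-commuting random variables,
{\em Fields Institute Communications} 12 (1997), 127--148.

\bibitem{HS2011} T. Hasebe, H. Saigo.
Joint cumulants for natural independence,
{\em Electronic Communications in Probability} 16 (2011), 491--506.

\bibitem{MN2015} M. Mastnak, A. Nica.
Double-ended queues and joint moments of left-right canonical operators on full Fock space,
{\em International Journal of Mathematics} 26 (2015), 1550016. arXiv:1312.0269.

\bibitem{N1996} A. Nica.
$R$-transforms of free joint distributions and non-crossing partitions,
{\em Journal of Functional Analysis} 135 (1996), 271--296.

\bibitem{S2016a} P. Skoufranis.
Independences and partial $R$-transforms in bi-free probability. arXiv:1410.4265.

\bibitem{S2016b} P. Skoufranis.
On operator-valued bi-free distributions,
{\em Advances in Mathematics} 303 (2016). arXiv:1510.03896.

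\bibitem{V1986} D. Voiculescu.
Addition of certain noncommuting random variables,
{\em Journal of Functional Analysis} 66 (1986), 323--346.

\bibitem{V2014} D. Voiculescu.
Free probability for pairs of faces I,
{\em Communications in Mathematical Physics} 332 (2014), 955--980.

\bibitem{V2016} D. Voiculescu.
Free probability for pairs of faces II: 2-variables bi-free partial $R$-transform and systems with rank $\leq1$ commutation. arXiv:1308.2035 (cited with the numbering of that version).

\end{thebibliography}
\end{document}
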